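\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bb}{\mathfrak{b}}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Singularities at the $F$-pure threshold]{An elementary approach to singularities at the $F$-pure threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
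Let $f$ be a square-free element of an $F$-finite regular local ring, with $F$-pure threshold less than one. Canton, Hern\'andez, Schwede and Witt proved that the $F$-signature function of $f$ has left derivative zero at this threshold if the threshold has denominator prime to $p$, or equals a log canonical threshold computed by a divisor. We give a short proof whose only input about Frobenius is Kunz's theorem. The proof shows that the function vanishes to order at least two, and it covers every denominator that is not a power of $p$. We also verify the same authors' family of examples without test ideals.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{$F$-pure threshold} $\fpt(f)$ of Takagi and Watanabe \cite{TW} measures a hypersurface singularity in characteristic $p>0$ by comparing the powers of $f$ with the Frobenius powers of the maximal ideal. It never exceeds the \emph{log canonical threshold} $\lct(f)$ \cite{HW}. In most computed examples where the two differ, the denominator of $\fpt(f)$ is a multiple of $p$. Musta\c{t}\u{a}, Takagi and Watanabe found an exception \cite[Example 4.5]{MTW}, and Canton, Hern\'andez, Schwede and Witt \cite{CHSW} found the following family of them.

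\begin{theoremA}[Propositions \ref{prop.lct} and \ref{prop.fpt}]
Let $d\geq n\geq 3$ be integers with $d>3$, and let $k$ be an $F$-finite field whose characteristic $p>2$ does not divide $d(n(d-2)-d)$. The polynomial
\[ f=x_1^d+\cdots+x_n^d+(x_1\cdots x_n)^{d-2}\in k[x_1,\dots,x_n] \]
has $\lct(f)=\frac nd$, and it has $\fpt(f)=\frac{n(p-d+1)+d}{d(p-1)}$ when $p\equiv -1 \bmod d$. Hence, for infinitely many $p$, the number $\fpt(f)$ differs from $\lct(f)$ and has denominator prime to $p$.
\end{theoremA}

Having denominator prime to $p$ and agreeing with $\lct(f)$ are therefore different properties of $\fpt(f)$. The main theorem of \cite{CHSW} says that they have a common consequence for the \emph{$F$-signature function} $t\mapsto s(R,f^t)$ of Blickle, Schwede and Tucker \cite{BST1,BST2}. Our purpose is to give a simpler proof of it.

\begin{theoremB}[Theorems \ref{thm.denominator} and \ref{thm.discrepancy}]
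Let $R$ be an $F$-finite regular local ring of characteristic $p>0$, and let $f\in R$ be square-free with $\alpha=\fpt(f)<1$. Assume that either
\begin{enumerate}
\item the denominator of $\alpha$ is prime to $p$, or
\item $\alpha=\lct(f)$, and $(R,f^{\alpha})$ has discrepancy $-1$ along a prime divisor on some birational model.
\end{enumerate}
Then $s(R,f^t)$ has left derivative zero at $t=\alpha$.
\end{theoremB}

We prove slightly more. In both cases $s(R,f^t)=O((\alpha-t)^2)$ as $t\to\alpha^-$, and in (1) it suffices that the denominator is not a power of $p$.

Case (1) is originally due to Canton \cite{Can}, who derived it from the theory of splitting primes and splitting dimension in \cite{BST1}. The proof in \cite{CHSW} works with the test ideal at the threshold, and relies on the $F$-compatibility of that ideal and of its minimal primes \cite{Sch}. The proof of (2) in \cite{CHSW} uses the behavior of $F$-signature under localization, the correspondence between $p^{-e}$-linear maps and $\mathbb{Q}$-divisors given by Grothendieck duality, and the birational transformation rule for that correspondence. Both cases take the existence of the derivative from the convexity theorem of \cite{BST2}. We know of no other proof. (Later work of Taylor \cite{Tay} concerns the derivative at $t=1$.)

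We keep the strategy of \cite{CHSW}, which is to find one ideal of height at least two inside a certain sequence of colon ideals, but we need none of the theory just listed. We simply take the intersection $\bb$ of the colon ideals. In case (1), a rounding inequality gives $f^{Q-1}\in\bb^{[Q]}$ for some power $Q$ of $p$, and then $\bb$ cannot lie in a principal prime ideal. In case (2), Frobenius is compared with the discrepancy one blowup at a time, using the pigeonhole principle; not even the inequality $\fpt\leq\lct$ is assumed. Apart from the definitions, the inputs are Kunz's theorem, unique factorization, the Hilbert--Samuel polynomial, and the chain rule for Jacobians.

Section \ref{sec.examples} proves Theorem A, and Section \ref{sec.derivative}, which is independent of it, proves Theorem B.

\medskip
\noindent\emph{Conventions.} The letters $q$ and $Q$ denote powers of $p$, with $p^0=1$ allowed, and denominators are taken in lowest terms. For an $F$-finite regular local ring $(R,\m)$ and $0\neq f\in\m$, we use the usual description \cite{MTW}
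\begin{equation}\label{eq.fpt}
\fpt(f)=\sup\{a/q \;:\; f^a\notin\m^{[q]}\}\in(0,1].
\end{equation}
The $F$-pure threshold of a polynomial is the infimum of its thresholds at the maximal ideals containing it.

\section{The family of examples}\label{sec.examples}

The blowup and the multinomial expansion below are those of \cite[Section 2]{CHSW}. We shorten the calculations, and replace the appeal to test ideals by an iteration in the style of Fedder \cite{Fed}.

\begin{setup}\label{setup.examples}
Let $d,n,p,k,f$ be as in Theorem A. Put $X=x_1\cdots x_n$, $\m=(x_1,\dots,x_n)$, and $N=n(d-2)-d$. Then $N\geq 2d-6>0$ and $p\nmid dN$.
\end{setup}

\begin{proposition}\label{prop.lct}
In Setup \ref{setup.examples}, the hypersurface $f=0$ is smooth away from the origin, and $\lct(f)=n/d$.
\end{proposition}

\begin{proof}
At a singular geometric point, each $x_i\,\partial f/\partial x_i=dx_i^d+(d-2)X^{d-2}$ vanishes. The sum of these expressions is $d\cdot f+NX^{d-2}$. So $X=0$ at the point, and then every $x_i=0$.

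Blow up the origin, with exceptional divisor $E\cong\mathbb{P}^{n-1}$. As $N>0$, the strict transform $H$ of the hypersurface cuts out on $E$ the smooth divisor $\sum x_i^d=0$. Thus $H$ is smooth and transverse to $E$, and the blowup is a log resolution. Its relative canonical divisor is $(n-1)E$, and $\Div(f)$ pulls back to $H+dE$. Hence $\lct(f)=\min\{1,n/d\}=n/d$.
\end{proof}

\begin{proposition}\label{prop.fpt}
In Setup \ref{setup.examples}, if $p\equiv-1\bmod d$, then
\[ \fpt(f)=\frac{n(p-d+1)+d}{d(p-1)}=\frac nd-\frac{N}{d(p-1)}. \]
\end{proposition}

\begin{proof}
The threshold is $1$ at smooth points, so we work at $\m$. Write $p-1=da+d-2$ and put $b=na+1<p$. In the multinomial expansion of $f^b$, the term indexed by $s_1+\dots+s_n+t=b$ has $x_i$-exponent $ds_i+(d-2)t$ and degree $db+Nt$. Suppose it lies outside $\m^{[p]}$. Then every $s_i\leq a$, so $t\geq1$. Its degree is at most $n(p-1)=db+N$, so $t\leq 1$. Therefore $t=1$ and every $s_i=a$. This proves the case $e=1$ of
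\[ f^{b(q-1)/(p-1)}\equiv u^eX^{q-1} \bmod \m^{[q]},\qquad q=p^e,\quad u=b!/(a!)^n\in\mathbb{F}_p^{\times}. \]
To pass from $e$ to $e+1$, take $p$-th powers, multiply by $f^b$, and use $X^{pq-p}\m^{[p]}\subseteq\m^{[pq]}$.

Since $X^{q-1}\notin\m^{[q]}$ and $fX^{q-1}\in\m^{[q]}$, the displayed power of $f$ is the largest one outside $\m^{[q]}$. By \eqref{eq.fpt}, $\fpt(f)=b/(p-1)$, which is the stated value.
\end{proof}

For fixed $d$ and $n$, Dirichlet's theorem gives infinitely many primes $p\equiv-1\bmod d$ not dividing $dN$. This completes the proof of Theorem A.

\section{The left derivative at the $F$-pure threshold}\label{sec.derivative}

Let $(R,\m)$ be an $F$-finite regular local ring of dimension $n$, let $0\neq f\in\m$, and write $\lambda$ for length. The $F$-signature function \cite{BST2} is
\[ s(R,f^t)=\lim_{q\to\infty}\frac{\lambda\bigl(R/(\m^{[q]}:f^{\lceil t(q-1)\rceil})\bigr)}{q^n}. \]

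Call an additive map $\phi$ from a ring to itself \emph{$q^{-1}$-linear} if $\phi(y^qg)=y\phi(g)$ for all $y$ and $g$. Such a map sends $I^{[q]}$ into $I$ for every ideal $I$. It extends uniquely to any localization, by $\phi(g/y)=\phi(y^{q-1}g)/y$.

Kunz's theorem \cite{Kun} says that $R$ is a free module over its subring of $q$-th powers. Flatness gives
\begin{equation}\label{eq.flat}
(I^{[q]}:g^q)=(I:g)^{[q]}\qquad\text{and}\qquad\lambda(R/I^{[q]})=q^n\lambda(R/I),
\end{equation}
and taking coordinates in a basis gives
\begin{equation}\label{eq.free}
g\in I^{[q]}\iff\phi(g)\in I\text{ for every $q^{-1}$-linear map }\phi\colon R\to R.
\end{equation}
By \eqref{eq.free}, Frobenius powers commute with arbitrary intersections of ideals.

\begin{setup}\label{setup.main}
With $R$ and $f$ as above, put $\alpha=\fpt(f)$ and
\[ a_q=\lceil\alpha q\rceil-1,\qquad J_q=(\m^{[q]}:f^{a_q}),\qquad \bb=\bigcap_q J_q. \]
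The ideal $\bb$ is proper, since $J_1=\m$.
\end{setup}

\subsection{A length count}

The following variant of the length estimates in \cite[Section 3]{CHSW} reduces Theorem B to showing that $\hgt\bb\geq2$.

\begin{lemma}\label{lem.length}
In Setup \ref{setup.main}, suppose that $\alpha$ is rational and $\hgt\bb\geq2$. Then $s(R,f^\alpha)=0$, and $s(R,f^t)=O((\alpha-t)^2)$ as $t\to\alpha^-$. In particular, the left derivative at $\alpha$ exists and is zero.
\end{lemma}

\begin{proof}
Suppose $t\geq a_q/q$. As $a_q<q$, we have $\lceil t(qQ-1)\rceil\geq a_qQ$ for every $Q$, so $(\m^{[qQ]}:f^{\lceil t(qQ-1)\rceil})$ contains $J_q^{[Q]}$. Letting $Q\to\infty$ and using \eqref{eq.flat}, we get
\[ s(R,f^t)\leq\frac{\lambda(R/J_q)}{q^n}\leq\frac{\lambda\bigl(R/(\bb+\m^{nq})\bigr)}{q^n}\leq\frac{C}{q^2}. \]
The second inequality holds because $\m^{nq}\subseteq\m^{[q]}\subseteq J_q$. The third, with $C$ independent of $q$, is the Hilbert--Samuel bound for the ring $R/\bb$, of dimension at most $n-2$.

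For $t=\alpha$ this applies to every $q$, so $s(R,f^\alpha)=0$. Now let $D$ be the denominator of $\alpha$, so that $\alpha-a_q/q\geq 1/(Dq)$. Given $0<\alpha-t\leq1/D$, take the largest $q$ with $\alpha-t\leq1/(Dq)$. Then $t\geq a_q/q$ and $1/q<pD(\alpha-t)$, so $s(R,f^t)\leq Cp^2D^2(\alpha-t)^2$.
\end{proof}

\subsection{The condition on the denominator}

If $0<\alpha<1$ has denominator prime to $p$, then that denominator is not a power of $p$. So the next theorem contains Theorem B(1).

\begin{theorem}\label{thm.denominator}
In Setup \ref{setup.main}, suppose that $f$ is square-free and that $\alpha$ is rational with denominator $D$ not a power of $p$. Then $\hgt\bb\geq2$, and the conclusions of Lemma \ref{lem.length} hold.
\end{theorem}

\begin{proof}
Fix $Q>D$. For every $q$, the number $\alpha q$ is not an integer, so
\[ \alpha q\;\leq\; a_q+1-\frac1D\;<\;a_q+\frac{Q-1}{Q}. \]
By \eqref{eq.fpt}, $f^{a_qQ+Q-1}\in\m^{[qQ]}$. By \eqref{eq.flat}, this says that $f^{Q-1}\in J_q^{[Q]}$. Intersecting over $q$ gives
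\[ f^{Q-1}\in\bb^{[Q]}. \]
If $\hgt\bb\leq1$, then $\bb\subseteq(g)$ for some prime element $g$, because $R$ is a unique factorization domain. But then $g^Q$ divides $f^{Q-1}$, which is impossible for square-free $f$.
\end{proof}

\begin{remark}
Powers of $p$ do have to be excluded. For $f=xy(x+y)$ and $p\geq5$ with $p\equiv2\bmod3$, Canton \cite[Section 3]{Can} computed that $\alpha=\frac{2p-1}{3p}$, which has denominator $p$, and that the left derivative at $\alpha$ is $-3/p$.
\end{remark}

\subsection{The condition on the discrepancy}

Let $E$ be a prime divisor on a normal birational model of $\Spec R$. Let $v$ be its valuation on the fraction field $K$ of $R$, and let $V\supseteq R$ be its valuation ring. By a \emph{chart} we mean a regular ring $S$ with $R\subseteq S\subseteq V$ that is essentially of finite type over $R$. The \emph{center} of $E$ on $S$ is the nonzero prime ideal $\{g\in S: v(g)>0\}$.

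Write $\kappa(S)$ for the coefficient of $E$ in the relative canonical divisor over $\Spec S$, that is, the order along $E$ of the Jacobian determinant of $S\to V$.\footnote{No ground field is needed. An $F$-finite regular ring has a locally free module of absolute differentials of finite rank, and the Jacobian is the determinant of $\Omega_S\otimes_SV\to\Omega_V$.} The discrepancy of $(R,f^t)$ along $E$ is $\kappa(R)-t\,v(f)$; see \cite[Section 2.3]{KM}. The number $\kappa(S)$ is a nonnegative integer, it is unchanged by localizing $S$ at the center, and $\kappa(V)=0$.

Suppose that $(S,\n)$ is a local chart of dimension $c$ on which the center is $\n$. Choose generators $x=x_1,x_2,\dots,x_c$ of $\n$, with $x$ of least value among them. Then
\[ S'=S[\n/x]\cong S[T_2,\dots,T_c]/(xT_2-x_2,\dots,xT_c-x_c) \]
is an affine piece of the blowup of $\n$ and lies in $V$, so it is again a chart. Its Jacobian over $S$ is $x^{c-1}$, and the chain rule gives the familiar formula
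\begin{equation}\label{eq.blowup}
\kappa(S)=\kappa(S')+(c-1)\,v(x).
\end{equation}

\begin{lemma}\label{lem.pole}
Let $S$ be a chart, and let $\phi\colon K\to K$ be a $q^{-1}$-linear map with $\phi(S)\subseteq S$. Then $v(\phi(g))\geq-\kappa(S)$ for all $g\in V$.
\end{lemma}

\begin{proof}
We induct on $\kappa(S)$. Since $\phi$ preserves every localization of $S$, we may localize at the center and use the notation $\n,c,x,S'$ above. If $c=1$, then $S$ is a discrete valuation ring, so $S=V$ and there is nothing to prove.

Let $c\geq2$. If $e_1+\dots+e_c=jq$, then $\sum\lfloor e_i/q\rfloor>j-c$. Applied to monomials in $x_1,\dots,x_c$, this gives
\[ \n^{jq}\subseteq(\n^{j-c+1})^{[q]}\qquad\text{for all } j\geq c. \]
Every element of $S'$ can be written as $y/x^{jq}$ with $j\geq c$ and $y\in\n^{jq}$, and then
\[ x^{c-1}\phi\Bigl(\frac{y}{x^{jq}}\Bigr)=\frac{\phi(y)}{x^{j-c+1}}\in\frac{\n^{j-c+1}}{x^{j-c+1}}\subseteq S'. \]
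So the $q^{-1}$-linear map $x^{c-1}\phi$ preserves $S'$. By \eqref{eq.blowup}, $\kappa(S')<\kappa(S)$. The induction hypothesis gives $v(x^{c-1}\phi(g))\geq-\kappa(S')$ for all $g\in V$, and by \eqref{eq.blowup} this is the desired inequality.
\end{proof}

The next theorem contains Theorem B(2). It also contains the version in \cite[Section 3]{CHSW} where $E$ is exceptional and $f$ need not be square-free.

\begin{theorem}\label{thm.discrepancy}
In Setup \ref{setup.main}, suppose that $(R,f^\alpha)$ has discrepancy $-1$ along $E$, and let $P$ be the center of $E$ on $R$. Suppose also that $\hgt P\geq2$, as is automatic when $f$ is square-free and $\alpha<1$. Then $\hgt\bb\geq2$, and the conclusions of Lemma \ref{lem.length} hold.
\end{theorem}

\begin{proof}
Put $\kappa=\kappa(R)$. The hypothesis reads $\alpha\,v(f)=\kappa+1$, so $\alpha$ is rational. If $\hgt P=1$, then $V=R_P$ and $\alpha\,v(f)=1$, which cannot happen when $f$ is square-free and $\alpha<1$.

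Let $r$ be a uniformizer of $V$, and let $g\in P^{v(f)}$. For every $q$,
\[ v(gf^{a_q})\geq(a_q+1)\,v(f)\geq q\alpha\,v(f)=q(\kappa+1). \]
Given a $q^{-1}$-linear map $\phi\colon R\to R$, extend it to $K$. By Lemma \ref{lem.pole},
\[ \phi(gf^{a_q})\in R\cap r^{\kappa+1}\phi(V)\subseteq R\cap rV=P\subseteq\m. \]
So $gf^{a_q}\in\m^{[q]}$ by \eqref{eq.free}. Thus $P^{v(f)}\subseteq\bb$, and $\hgt\bb\geq\hgt P\geq2$.
\end{proof}

\begin{remark}[Sources of the ideas]
The deduction of Theorem \ref{thm.discrepancy} from a valuative estimate follows \cite{CHSW}. The estimate in Lemma \ref{lem.pole} is a known consequence of duality for Frobenius, of the kind Hara and Watanabe \cite{HW} used to show that $F$-pure pairs are log canonical; for the behavior of splittings under one blowup, see also \cite{LMP}. Our proof of it replaces duality with two classical devices: repeatedly blowing up the center of a valuation, which goes back to Zariski (see \cite[Lemma 2.45]{KM}), and the pigeonhole containment from the tight closure proof of the Brian\c{c}on--Skoda theorem \cite{HH}. The passage from $\alpha$ to the fractional part of $\alpha q$ in Theorem \ref{thm.denominator} is familiar from the study of $F$-jumping numbers \cite{BMS}.
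\end{remark}

\end{document}
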